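\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ER}{\mathscr{E}_R}
\newcommand{\EC}{\mathscr{E}_C}
\newcommand{\sph}{\partial\mathbb{B}_n}
\newcommand{\Rno}{(\mathbb{R}^n\setminus\{0\})}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short construction of a real analytic family of fundamental solutions of elliptic operators with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $n\ge 2$ and $k\ge 1$ are integers and $\N\equiv\{0,1,2,\dots\}$. To a family $\ba\equiv(a_\alpha)_{\alpha\in\N^n,\,|\alpha|\le 2k}$ of complex numbers we attach the polynomials
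\[
P[\ba](\xi)\equiv\sum_{|\alpha|\le 2k}a_\alpha\xi^\alpha\,,\qquad
P_0[\ba](\xi)\equiv\sum_{|\alpha|=2k}a_\alpha\xi^\alpha
\]
and the operators $\bL[\ba]\equiv P[\ba](\partial_x)$ and $\bL_0[\ba]\equiv P_0[\ba](\partial_x)$. The families for which $P_0[\ba]$ has no zero in $\R^n\setminus\{0\}$ form an open subset $\EC$ of a finite dimensional complex space. We write $\ER$ for the set of real elements of $\EC$, and $\sph$ for the unit sphere of $\R^n$.

Our purpose is to give a short proof of the main result of Dalla Riva \cite[Theorems 6.1--6.3]{DR}. It asserts the existence of a function $S$ with these two properties:
\begin{align}
&S:\ER\times\Rno\to\R\text{ is real analytic;}\label{anal}\\
&S(\ba,\cdot)\in L^1_{\mathrm{loc}}(\R^n)\text{ and }\bL[\ba]S(\ba,\cdot)=\delta_0\text{ for every }\ba\in\ER\,.\label{fund}
\end{align}
Moreover, $S$ has the form
\begin{equation}\label{form}
S(\ba,x)=|x|^{2k-n}A(\ba,x/|x|,|x|)+\log|x|\,B(\ba,x)+C(\ba,x)\,,
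\end{equation}
where $A$ is real analytic on $\ER\times\sph\times\R$, while $B$ and $C$ are real analytic on $\ER\times\R^n$ and vanish for odd $n$. Finally, $A$ and $B$ have everywhere convergent expansions, whose leading terms make up a fundamental solution $S_0(\ba,\cdot)$ of $\bL_0[\ba]$. The full statements are Theorems \ref{T1}, \ref{T2}, and \ref{T3} below.

The idea is to transfer the dependence on $x$ to the coefficients. We write the formal inverse Fourier transform of $1/P[\ba](i\xi)$ in polar coordinates, and we define $S$ by taking a finite part of the radial integral. One elementary estimate shows that $S(\ba,x)$ is holomorphic in $\ba$ for each fixed $x\neq0$. An orthogonal transformation of $x$ amounts to a linear change of $\ba$, and so does a dilation, up to an explicit factor and a logarithmic term. This gives \eqref{form} with
\[
A(\ba,\theta,r)=S(\ba_r,\theta)\,,\qquad \ba_r\equiv(r^{2k-|\alpha|}a_\alpha)_{|\alpha|\le 2k}\,,\qquad C=0\,.
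\]
Now $\ba_r$ is a polynomial in $r$ and lies in $\EC$ for every complex $r$, zero included. Thus the behavior of $S$ at its singularity is read off from the holomorphy of $S$ in $\ba$ at a point of the unit sphere.

The proof in \cite{DR}, which is the only earlier one known to us, starts from the plane wave construction of John \cite[Chapter III]{J55}. There $S$ is a power of the Laplacian applied to auxiliary integrals, which differ for odd and even $n$. The integrals are expanded in series, and the form, parity, and convergence of the series are followed through each differentiation by means of tangential derivatives. Here one formula serves for all $n$, and the expansions are simply Taylor series of entire functions. We need neither that induction, nor the Cauchy--Kovalevskaya theorem, nor the fundamental solutions of the powers of $\Delta$ and their plane wave decompositions. No result of \cite{DR} or \cite{J55} is used.

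Several ingredients are borrowed. The use of a circle enclosing all the zeros of $\zeta\mapsto P[\ba](\zeta\omega)$ is taken from John \cite{J55}. Finite parts go back to Hadamard. Their use for homogeneous elliptic operators, and the treatment of large frequencies by a cut-off and integration by parts, are classical (see H\"ormander \cite[\S\S 3.2 and 7.1]{H}). An orthogonal matrix depending analytically on the direction of $x$ appears in \cite[Proposition 5.2]{DR} as a change of variable of integration. Deducing analyticity in the independent variables from analyticity in parameters is known for parabolic equations as the parameter trick (see Angenent \cite{An}). What we add is a normalization of the Fourier integral to which this trick applies exactly, and the observation that it then yields the whole theorem.

Among related results, Tr\`eves \cite{T} and Mantlik \cite{M1,M2} obtain fundamental solutions that depend analytically on parameters, as distributions, for wider classes of operators. Kiselman \cite{K} studies the dependence on $P$ of the inverse Fourier transform of an integrable $1/P$. Expansions at the singularity for a single operator with analytic coefficients are due to John \cite{J50}, and are refined in the second order case by Franceschini and Glaudo \cite{FG}. Dalla Riva, Morais, and Musolino \cite{DMM} treat families with quaternion coefficients. The application to single layer potentials in \cite[\S 7]{DR} uses $S$ only through the three theorems proved here, and we do not repeat it.

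Section \ref{sN} collects notation and Section \ref{sP} introduces the finite part. Section \ref{sM} contains the construction and the estimate, and Section \ref{sS} the three theorems. Section \ref{sJ} is a complement on which nothing else depends. It shows that the particular function chosen in \cite{DR} is $S-\gamma B$, where $\gamma$ is Euler's constant, so that the theorems hold for that function too.

\section{Notation and preliminaries}\label{sN}

We write $d\sigma$ for the surface measure on $\sph$, $O(n)$ for the real orthogonal group, and $x\cdot\xi\equiv\sum_jx_j\xi_j$ also for complex vectors. A function involving a variable $\theta\in\sph$ is called real analytic if it becomes so after the substitution $\theta=y/|y|$, $y\in\R^n\setminus\{0\}$. We use freely the fact that continuity and holomorphy in parameters pass from an integrand to its integral when there is an integrable majorant.

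For $\ba\in\EC$, $r\in\C$, and $Q\in O(n)$, we define $\ba_r$ and $\ba^Q$ by
\[
\ba_r\equiv(r^{2k-|\alpha|}a_\alpha)_{|\alpha|\le 2k}\,,\qquad P[\ba^Q](\xi)\equiv P[\ba](Q\xi)\,.
\]
Both belong to $\EC$, and their entries are real polynomials in $(\ba,r)$ and in $(\ba,Q)$, respectively. Directly from the definitions,
\begin{equation}\label{alg}
P[\ba_r](r\xi)=r^{2k}P[\ba](\xi)\,,\qquad(\ba_r)^{-I}=\ba_{-r}\,,\qquad\bL[\ba_0]=\bL_0[\ba]\,.
\end{equation}

Let $K\subseteq\EC$ be compact. As $\zeta\to\infty$ in $\C$, the quotient $P[\ba](\zeta\omega)/\zeta^{2k}$ tends to $P_0[\ba](\omega)\neq0$ uniformly for $(\ba,\omega)\in K\times\sph$. Hence there are $\rho\ge1$ and $c>0$ such that
\begin{equation}\label{ell}
|P[\ba](\zeta\omega)|\ge c|\zeta|^{2k}\qquad\forall\,\ba\in K\,,\ \omega\in\sph\,,\ \zeta\in\C\text{ with }|\zeta|\ge\rho\,.
\end{equation}

\section{The finite part $\Pf$}\label{sP}

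Let $g(\zeta)=\sum_{m\in\mathbb{Z}}g_m\zeta^m$ be holomorphic in a region $|\zeta|>\rho$, and let $R>\rho$. We put
\[
\Res g\equiv g_{-1}=\frac1{2\pi i}\int_{|\zeta|=R}g(\zeta)\,d\zeta\,.
\]
If $g$ is integrable on $[R,+\infty[$, we also put
\begin{equation}\label{Pf}
\Pf g\equiv\int_R^\infty g(t)\,dt+g_{-1}\log R+\sum_{m\neq-1}\frac{g_m}{m+1}R^{m+1}\,.
\end{equation}
The derivative of the right hand side with respect to $R$ is $-g(R)+g(R)=0$, so the choice of $R$ is immaterial. This is Hadamard's recipe for the finite part of $\int_0^\infty g\,dt$, except that we use the Laurent expansion valid for large $\zeta$. The singularities of $g$ in $|\zeta|\le\rho$ therefore never have to be located.

\begin{lem}\label{LPf}
Let $g$ and $R$ be as in \eqref{Pf}.
\begin{itemize}
\item[(i)] If $g$ is entire, then $\Pf g=\int_0^\infty g(t)\,dt$.
\item[(ii)] If $r>0$ and $h(\zeta)\equiv rg(r\zeta)$, then $\Res h=\Res g$ and $\Pf h=\Pf g-\log r\,\Res g$.
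\item[(iii)] $\displaystyle\Pf g=\int_R^\infty g(t)\,dt+\frac1{2\pi}\int_0^{2\pi}g(Re^{is})\,Re^{is}\,\bigl(\log R+i(s-\pi)\bigr)\,ds$.
\end{itemize}
\end{lem}
\begin{proof}
In case (i) the last two terms of \eqref{Pf} add up to $\int_0^Rg\,dt$. For (ii), note that $h_m=r^{m+1}g_m$ and compute $\Pf h$ with the radius $R/r$. For (iii), integrate the Laurent series term by term: the mean of $e^{i(m+1)s}(\log R+i(s-\pi))$ over $[0,2\pi]$ is $\log R$ if $m=-1$, and $1/(m+1)$ otherwise.
\end{proof}

From now on $\Res$ and $\Pf$ always act in the variable $\zeta$.

\section{The auxiliary functions $M$, $B$, and $S_\epsilon$}\label{sM}

For $\ba\in\EC$, $x\in\C^n$, and large $|\zeta|$, let
\[
M(\ba,x,\zeta)\equiv\frac{\zeta^{n-1}}{(2\pi)^n}\int_{\sph}\frac{e^{i\zeta x\cdot\omega}}{P[\ba](i\zeta\omega)}\,d\sigma_\omega\,.
\]
With $K$ and $\rho$ as in \eqref{ell}, this function is jointly holomorphic for $\ba$ in the interior of $K$, $x\in\C^n$, and $|\zeta|>\rho$. Formally, $\int_0^\infty M(\ba,x,t)\,dt$ is the inverse Fourier transform of $1/P[\ba](i\xi)$.

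\begin{lem}\label{LM}
Let $Q\in O(n)$ and $r>0$. For large $|\zeta|$ we have
\begin{align}
M(\ba,Qx,\zeta)&=M(\ba^Q,x,\zeta)\,,\label{MQ}\\
M(\ba,rx,\zeta)&=r^{2k-n}\,rM(\ba_r,x,r\zeta)\,,\label{Mr}\\
M(\ba,x,-\zeta)&=(-1)^{n-1}M(\ba,x,\zeta)\,.\label{Mpar}
\end{align}
Moreover, $M(\ba,x,\zeta)$ is real when $\ba$, $x$, and $\zeta$ are real.
\end{lem}
\begin{proof}
The substitution $\omega\mapsto Q\omega$ gives \eqref{MQ}, and the first identity in \eqref{alg} gives \eqref{Mr}. The substitution $\omega\mapsto-\omega$ gives the other two assertions.
\end{proof}

For $\ba\in\EC$ and $\epsilon>0$ we now set
\begin{align}
B(\ba,x)&\equiv-\Res M(\ba,x,\zeta)&&\forall x\in\C^n\,,\label{defB}\\
S_\epsilon(\ba,x)&\equiv\Pf\bigl[e^{-\epsilon\zeta^2}M(\ba,x,\zeta)\bigr]&&\forall x\in\R^n\,.\label{defSe}
\end{align}
Being an integral of $M$ over a circle, $B$ is holomorphic on $\EC\times\C^n$. If $n$ is odd, then $M$ is even in $\zeta$ by \eqref{Mpar}, and so $B=0$. For real $\ba$ and $x$ the Laurent coefficients of $M$ and of $e^{-\epsilon\zeta^2}M$ are real, and hence $B(\ba,x)$ and $S_\epsilon(\ba,x)$ are real.

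By \eqref{ell}, $M(\ba,x,t)$ and each of its $x$-derivatives grow at most polynomially as $t\to+\infty$, uniformly in $x\in\R^n$. Thus \eqref{defSe} makes sense, and by Lemma \ref{LPf}~(iii) we may differentiate under $\Pf$. Applying $\bL[\ba]$ cancels the denominator in $M$ and leaves an entire function of $\zeta$. Therefore $\bL[\ba]B(\ba,\cdot)=0$, and Lemma \ref{LPf}~(i) gives
\begin{equation}\label{heat}
\bL[\ba]S_\epsilon(\ba,x)=\frac1{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi-\epsilon|\xi|^2}\,d\xi=\frac{e^{-|x|^2/(4\epsilon)}}{(4\pi\epsilon)^{n/2}}\,.
\end{equation}
It remains to let $\epsilon$ tend to $0$.

\begin{prop}\label{Plim}
The limit
\begin{equation}\label{defS}
S(\ba,x)\equiv\lim_{\epsilon\to0^+}S_\epsilon(\ba,x)
\end{equation}
exists for all $(\ba,x)\in\EC\times\Rno$. It is continuous in $(\ba,x)$ and holomorphic in $\ba$. For each $\ba$, the convergence also holds in $L^1_{\mathrm{loc}}(\R^n)$.
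\end{prop}
\begin{proof}
Let $\ba$ range over a closed ball $K\subseteq\EC$, and fix $R>\rho$, with $\rho$ as in \eqref{ell}. Choose $\chi\in C^\infty(\R)$ equal to $0$ on $]-\infty,R]$ and to $1$ on $[R+1,+\infty[$. For $\epsilon\in[0,1]$ set
\[
q_\epsilon(\ba,\xi)\equiv\chi(|\xi|)\,e^{-\epsilon|\xi|^2}/P[\ba](i\xi)\,,
\]
with the value $0$ for $|\xi|\le R$. Insert $1=(1-\chi)+\chi$ in the first integral of Lemma \ref{LPf}~(iii). For $\epsilon>0$ we obtain
\begin{equation}\label{split}
S_\epsilon(\ba,x)=\int_\Gamma e^{-\epsilon\zeta^2}M(\ba,x,\zeta)\,d\mu_\zeta+\frac1{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi}q_\epsilon(\ba,\xi)\,d\xi\,,
\end{equation}
where $\mu$ is a finite complex measure, independent of $(\epsilon,\ba,x)$, on the compact set $\Gamma\equiv\{|\zeta|=R\}\cup[R,R+1]$. The first term is continuous in $(\epsilon,\ba,x)\in[0,1]\times K\times\R^n$ and holomorphic in $\ba$.

In the second term we integrate by parts $n-1$ times in the direction $\theta\equiv x/|x|$, which gives
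\begin{equation}\label{parts}
\int_{\R^n}e^{ix\cdot\xi}q_\epsilon\,d\xi=|x|^{1-n}\int_{|\xi|\ge R}e^{ix\cdot\xi}\,(i\theta\cdot\partial_\xi)^{n-1}q_\epsilon\,d\xi\,.
\end{equation}
A derivative of order $l$ of $1/P[\ba](i\xi)$ is a polynomial of degree at most $(2k-1)l$, with coefficients bounded on $K$, divided by $P[\ba](i\xi)^{l+1}$. By \eqref{ell} it is $O(|\xi|^{-2k-l})$ for $|\xi|\ge R$. The derivatives of order $l$ of $\chi(|\xi|)$ and of $e^{-\epsilon|\xi|^2}$ are $O(|\xi|^{-l})$, and rescaling $\xi$ shows that the constant does not depend on $\epsilon$. By the Leibniz rule,
\[
\bigl|(i\theta\cdot\partial_\xi)^{n-1}q_\epsilon(\ba,\xi)\bigr|\le c'|\xi|^{1-n-2k}\qquad\forall\,\epsilon\in[0,1]\,,\ \ba\in K\,,\ \theta\in\sph\,,\ |\xi|\ge R\,.
\]
This majorant is integrable, because $2k\ge2$. So the last integral in \eqref{parts} is a bounded continuous function of $(\epsilon,\ba,x)\in[0,1]\times K\times\Rno$, holomorphic in $\ba$ in the interior of $K$. Its continuity up to $\epsilon=0$ proves that $S$ exists and has the stated regularity. We have also shown that $|S_\epsilon(\ba,x)|\le c''(1+|x|^{1-n})$ for $\epsilon\in\,]0,1]$ and $x$ in a bounded set. The last assertion follows by dominated convergence.
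\end{proof}

\section{The functions $S$ and $S_0$}\label{sS}

In this section $S$ and $B$ are given by \eqref{defS} and \eqref{defB}, and
\[
A(\ba,\theta,r)\equiv S(\ba_r,\theta)\qquad\forall(\ba,\theta,r)\in\ER\times\sph\times\C\,.
\]
The next proposition turns the symmetries of $M$ into information on the dependence of $S$ upon $x$.

\begin{prop}\label{PA}
The function $A$ is continuous, is entire in $r$, and satisfies $A(\ba,-\theta,r)=A(\ba,\theta,-r)$. Its restriction to $\ER\times\sph\times\R$ is real valued and real analytic. For $\ba\in\ER$ and $r>0$,
\begin{align}
B(\ba,rx)&=r^{2k-n}B(\ba_r,x)&&\forall x\in\R^n\,,\label{Br}\\
S(\ba,r\theta)&=r^{2k-n}A(\ba,\theta,r)+\log r\,B(\ba,r\theta)&&\forall\theta\in\sph\,.\label{Sr}
\end{align}
\end{prop}
\begin{proof}
By Proposition \ref{Plim}, $A$ is continuous and entire in $r$. It is real for real $r$, because $S_\epsilon(\ba_r,\theta)$ is. By \eqref{MQ},
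\begin{equation}\label{SQ}
S(\ba,Qx)=S(\ba^Q,x)\qquad\forall\,\ba\in\EC\,,\ Q\in O(n)\,,\ x\in\R^n\setminus\{0\}\,.
\end{equation}
With $Q=-I$, this and \eqref{alg} give $A(\ba,-\theta,r)=A(\ba,\theta,-r)$.

Fix $\eta\in\sph$. For $\theta\in\sph\setminus\{\eta\}$, the reflection
\[
Q(\theta)\equiv I-2\,\frac{(\theta-\eta)(\theta-\eta)^t}{|\theta-\eta|^2}
\]
depends real analytically on $\theta$ and sends $\eta$ to $\theta$. By \eqref{SQ},
\[
A(\ba,\theta,r)=S\bigl((\ba_r)^{Q(\theta)},\eta\bigr)\,.
\]
The right hand side is the holomorphic function $S(\cdot,\eta)$ composed with a real analytic map of $(\ba,\theta,r)$. As $\eta$ is arbitrary, $A$ is real analytic on $\ER\times\sph\times\R$.

Identity \eqref{Br} follows from \eqref{Mr} and Lemma \ref{LPf}~(ii). The same two facts, with $g(\zeta)=e^{-\epsilon\zeta^2}M(\ba_r,\theta,\zeta)$, give
\[
S_{\epsilon r^2}(\ba,r\theta)=r^{2k-n}\Bigl(S_\epsilon(\ba_r,\theta)-\log r\,\Res\bigl[e^{-\epsilon\zeta^2}M(\ba_r,\theta,\zeta)\bigr]\Bigr)\,.
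\]
As $\epsilon\to0^+$, the residue tends to $-B(\ba_r,\theta)$. In view of \eqref{Br}, the limit of this identity is \eqref{Sr}.
\end{proof}

The three theorems now follow.

\begin{thm}\label{T1}
The restriction of $S$ to $\ER\times\Rno$ is real valued and real analytic. For every $\ba\in\ER$, the function $S(\ba,\cdot)$ is locally integrable on $\R^n$ and $\bL[\ba]S(\ba,\cdot)=\delta_0$ in the sense of distributions.
\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{PA}, on taking $r=|x|$ and $\theta=x/|x|$ in \eqref{Sr}. For the second, let $\epsilon\to0^+$ in \eqref{heat}. The heat kernel on the right tends to $\delta_0$, and $S_\epsilon(\ba,\cdot)\to S(\ba,\cdot)$ in $L^1_{\mathrm{loc}}(\R^n)$ by Proposition \ref{Plim}.
\end{proof}

\begin{thm}\label{T2}
The functions $A:\ER\times\sph\times\R\to\R$ and $B:\ER\times\R^n\to\R$ are real analytic, $B=0$ if $n$ is odd, and \eqref{form} holds on $\ER\times\Rno$ with $C=0$. There are real analytic functions $f_j:\ER\times\sph\to\R$ and $b_\alpha:\ER\to\R$ such that
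\[
f_j(\ba,-\theta)=(-1)^jf_j(\ba,\theta)\qquad\forall\,j\in\N\,,\ (\ba,\theta)\in\ER\times\sph
\]
and
\[
A(\ba,\theta,r)=\sum_{j=0}^\infty r^jf_j(\ba,\theta)\,,\qquad
B(\ba,x)=\sum_{|\alpha|\ge\max\{2k-n,0\}}b_\alpha(\ba)x^\alpha\,.
\]
The convergence is absolute and uniform on compact subsets of $\ER\times\sph\times\R$ and of $\ER\times\R^n$, respectively.
\end{thm}
\begin{proof}
The first sentence is contained in Proposition \ref{PA} and in the remarks after \eqref{defSe}. Take for $f_j$ and $b_\alpha$ the Taylor coefficients
\[
f_j(\ba,\theta)\equiv\partial_r^jA(\ba,\theta,0)/j!\,,\qquad b_\alpha(\ba)\equiv\partial_x^\alpha B(\ba,0)/\alpha!\,.
\]
They are real analytic, and $A(\ba,-\theta,r)=A(\ba,\theta,-r)$ gives the parity of $f_j$. The functions $A$ and $B$ are jointly continuous, and entire in $r$ and in $x$, respectively. So for every compact $K\subseteq\ER$ and every $T>0$, Cauchy's inequalities provide a constant $c$ with $|f_j|\le cT^{-j}$ on $K\times\sph$ and $|b_\alpha|\le cT^{-|\alpha|}$ on $K$. This proves the convergence. Finally, comparing coefficients in \eqref{Br}, we get
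\begin{equation}\label{br}
b_\alpha(\ba_r)=r^{|\alpha|-(2k-n)}\,b_\alpha(\ba)\qquad\forall r>0\,.
\end{equation}
The left hand side stays bounded as $r\to0^+$, and so $b_\alpha=0$ for $|\alpha|<2k-n$.
\end{proof}

\begin{thm}\label{T3}
With $f_0$ and $b_\alpha$ as in Theorem \ref{T2}, set
\[
S_0(\ba,x)\equiv|x|^{2k-n}f_0(\ba,x/|x|)+\log|x|\sum_{|\alpha|=2k-n}b_\alpha(\ba)x^\alpha\,,
\]
the sum being empty if $n>2k$. Then $S_0$ is real analytic on $\ER\times\Rno$, and $S_0(\ba,\cdot)$ is a fundamental solution of $\bL_0[\ba]$ for every $\ba\in\ER$.
\end{thm}
\begin{proof}
Since $(\ba_0)_r=\ba_0$, we have $A(\ba_0,\theta,r)=S(\ba_0,\theta)=f_0(\ba,\theta)$. Letting $r\to0^+$ in \eqref{br}, we find $B(\ba_0,x)=\sum_{|\alpha|=2k-n}b_\alpha(\ba)x^\alpha$. Hence $S_0(\ba,x)=S(\ba_0,x)$ by \eqref{Sr}. As $\bL[\ba_0]=\bL_0[\ba]$, Theorem \ref{T1} applies.
\end{proof}

\section{The fundamental solution of John}\label{sJ}

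The proof of the result described in the introduction is complete. We close by identifying the particular function for which it is stated in \cite{DR}. Fix $\ba\in\ER$, and let $p\equiv1$ for odd $n$ and $p\equiv0$ for even $n$. By \eqref{ell},
\[
\frac1{P[\ba](\zeta\omega)}=\sum_{j\ge2k}d_j(\omega)\zeta^{-j}\qquad\forall\,\omega\in\sph\,,\ |\zeta|>\rho\,,
\]
where $d_j(\omega)=O(\rho^j)$ uniformly in $\omega$, and $d_j(-\omega)=(-1)^jd_j(\omega)$. For $R>\rho$ let
\[
v(\omega,s)\equiv\frac1{2\pi i}\int_{|\zeta|=R}\frac{e^{s\zeta}}{\zeta P[\ba](\zeta\omega)}\,d\zeta=\sum_{j\ge2k}d_j(\omega)\frac{s^j}{j!}\,.
\]
For $x\in\R^n\setminus\{0\}$ we abbreviate $s\equiv x\cdot\omega$. The function of \cite[Theorem 6.1]{DR} is by definition $\Delta^{(n+p)/2}W$, where
\[
W(x)\equiv\frac1{4(2\pi i)^{n-1}}\int_{\sph}\int_0^sv(\omega,s-t)\sgn t\,dt\,d\sigma_\omega
\]
for odd $n$, and
\[
W(x)\equiv\frac{-1}{(2\pi i)^n}\int_{\sph}\Bigl(v(\omega,s)\log|s|+\int_0^s\frac{v(\omega,s-t)-v(\omega,s)}t\,dt\Bigr)d\sigma_\omega
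\]
for even $n$.

\begin{prop}\label{PJ}
Let $\gamma$ be Euler's constant. Then $\Delta^{(n+p)/2}W=S(\ba,\cdot)-\gamma B(\ba,\cdot)$, both as distributions on $\R^n$ and pointwise on $\R^n\setminus\{0\}$.
\end{prop}
\begin{proof}
Let $G(x,\zeta)\equiv(i\zeta)^{-n-p}M(\ba,x,\zeta)$ and $U\equiv(\Pf+\gamma\Res)G$. Since $G(x,t)=O(t^{-3})$ as $t\to+\infty$, uniformly in $x\in\R^n$, the function $U$ is continuous and $\Pf[e^{-\epsilon\zeta^2}G]\to\Pf G$ locally uniformly. Since $\Delta^{(n+p)/2}G=M$, it follows that $\Delta^{(n+p)/2}U=S(\ba,\cdot)-\gamma B(\ba,\cdot)$ as distributions. By the hypoellipticity of $\Delta$, this holds classically off the origin. It remains to check that $U=W$.

Let $l\ge1$ and $H_l\equiv1+\frac12+\dots+\frac1l$. The exponential integral has the expansion \cite[5.1.12]{AS}
\[
\int_1^\infty\frac{e^{-zt}}{t^{l+1}}\,dt=\frac{(-z)^l}{l!}(H_l-\gamma-\log z)-\sum_{m\ge0,\ m\neq l}\frac{(-z)^m}{(m-l)\,m!}
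\]
for $\operatorname{Re}z>0$, and by continuity for $z=-is$ with $s\in\R\setminus\{0\}$. By \eqref{Pf} with $R=1$, this says that
\[
(\Pf+\gamma\Res)\Bigl[\frac{e^{is\zeta}}{\zeta(i\zeta)^l}\Bigr]=\frac{s^l}{l!}\Bigl(H_l-\log|s|+\frac{i\pi}2\sgn s\Bigr)\,.
\]
Now insert the series for $1/P[\ba](i\zeta\omega)$ in $G$. The bound on $d_j$ and Lemma \ref{LPf}~(iii), with $R>\rho$, allow us to interchange the sum and the integrals. We obtain
\[
U(x)=\frac1{(2\pi i)^n}\int_{\sph}\sum_{j\ge2k}d_j(\omega)\frac{s^{j+p}}{(j+p)!}\Bigl(H_{j+p}-\log|s|+\frac{i\pi}2\sgn s\Bigr)d\sigma_\omega\,.
\]
Under $\omega\mapsto-\omega$ the product $d_j(\omega)s^{j+p}$ is multiplied by $(-1)^p$. So for odd $n$ only the term with $\sgn s$ contributes, and for even $n$ only the other two do. The elementary integrals
\[
\int_0^s(s-t)^j\sgn t\,dt=\frac{s^{j+1}}{j+1}\sgn s\,,\qquad\int_0^s\frac{(s-t)^j-s^j}t\,dt=-H_js^j
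\]
then show that $U=W$ in both cases.
\end{proof}

Recall that $\bL[\ba]B(\ba,\cdot)=0$ and that $B=0$ for odd $n$. Hence Theorems \ref{T1}--\ref{T3} hold for the function of \cite{DR}, with the same $A$, $B$, $f_j$, $b_\alpha$ and with $C=-\gamma B$.

Theorem \ref{T3} is also independent of the representation \eqref{form} one chooses. Indeed, $\log r$ is not meromorphic at $r=0$, so restriction to rays shows that $B$ is unique. Comparing the coefficients of $r^{2k-n}$ then shows that $|x|^{2k-n}f_0(\ba,x/|x|)$ is unique up to a polynomial of degree less than $2k$, which $\bL_0[\ba]$ annihilates.

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz and I.~A.~Stegun (eds.), \emph{Handbook of Mathematical Functions}, National Bureau of Standards, Washington, 1964.

\bibitem{An} S.~B.~Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

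\bibitem{DR} M.~Dalla Riva, A real analytic family of fundamental solutions of elliptic partial differential operators with real constant coefficients, arXiv:1206.4211 (2012), whose numbering we follow. Published as: A family of fundamental solutions of elliptic partial differential operators with real constant coefficients, \emph{Integral Equations Operator Theory} 76 (2013), 1--23.

\bibitem{DMM} M.~Dalla Riva, J.~Morais, and P.~Musolino, A family of fundamental solutions of elliptic partial differential operators with quaternion constant coefficients, \emph{Math. Methods Appl. Sci.} 36 (2013), 1569--1582.

\bibitem{FG} F.~Franceschini and F.~Glaudo, Expansion of the fundamental solution of a second-order elliptic operator with analytic coefficients, arXiv:2110.15104 (2021).

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, Berlin, 1983.

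\bibitem{J50} F.~John, The fundamental solution of linear elliptic differential equations with analytic coefficients, \emph{Comm. Pure Appl. Math.} 3 (1950), 273--304.

\bibitem{J55} F.~John, \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, New York, 1955.

\bibitem{K} C.~O.~Kiselman, Analytic continuation of fundamental solutions to differential equations with constant coefficients, \emph{Ann. Fac. Sci. Toulouse Math. (6)} 20 (2011), no.~S2, 153--182.

\bibitem{M1} F.~Mantlik, Partial differential operators depending analytically on a parameter, \emph{Ann. Inst. Fourier (Grenoble)} 41 (1991), 577--599.

\bibitem{M2} F.~Mantlik, Fundamental solutions for hypoelliptic differential operators depending analytically on a parameter, \emph{Trans. Amer. Math. Soc.} 334 (1992), 245--257.

\bibitem{T} F.~Tr\`eves, Fundamental solutions of linear partial differential equations with constant coefficients depending on parameters, \emph{Amer. J. Math.} 84 (1962), 561--577.

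\end{thebibliography}

\end{document}
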